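\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Exact Attractor Cosmology from non-minimally Coupled Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the attractor predictions $n_s=1-2/N$ and $r=12\alpha/N^2$ can hold as identities in a non-minimally coupled scalar-tensor theory, with no slow-roll or large-$N$ approximation. Here $N$ counts Jordan frame $e$-foldings, and the indices come from the exact Bunch-Davies modes of linear perturbation theory. The identities hold for all $N\ge N_0$, for any $N_0>\max(40,3\alpha)$. More generally, every sufficiently regular pair $n_s(N)$, $r(N)$, with $r$ decreasing to zero and $r/2<1-n_s<1/20$, is realized exactly by a smooth ghost-free theory. The proof recovers the scalar pump field from an extremal problem for band-limited functions, and matches it to the tensor sector by a fixed point argument. We then ask when the Jordan frame scalar can be canonical. Among backgrounds that approach slow roll in the far past, this is possible for $\alpha<4/9$ and impossible for $\alpha>4/9$. The coupling is then forced to approach $\xi\phi^2$ with $\xi=3\alpha/(8-18\alpha)$. Finally, we describe the Einstein frame theory and discuss $F(R)$ gravity.
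\end{abstract}

\maketitle

\section{Introduction}

Many inflationary models share the predictions
\begin{equation}\label{attr}
n_s=1-\frac{2}{N}\, ,\qquad r=\frac{12\alpha}{N^2}
\end{equation}
at leading order in the $e$-foldings number $N$ \cite{KLR,unity,KL}. Odintsov and Oikonomou \cite{OO} proposed to obtain Eq.~(\ref{attr}) directly in the Jordan frame of an $\Omega(\phi)R$ theory, by taking $r(N)$ and the coupling as input and reconstructing the potential. They worked at lowest order in slow roll, matched $n_s$ at leading order in $1/N$, and found different values of $r$ in the Jordan and Einstein frames.

Related reconstructions start from $n_s(N)$ \cite{Chiba,GG}, from a relation $n_s(r)$ \cite{Oik}, or, with a Gauss-Bonnet coupling, from both $n_s(N)$ and $r(N)$ \cite{HR}. All of them truncate the slow-roll expansion. That expansion \cite{SL,SG} has been compared between the frames to third order \cite{KPT}, and Giar\`e has recently given it, together with its perturbative inverse, at any finite order \cite{Giare}. A finite-order calculation, however, does not produce a theory with exactly the desired spectra. Exact spectra are known for special backgrounds \cite{LS,Easther,MS}, and Starobinsky found the potentials with an exactly flat scalar spectrum \cite{Star}. The closest general method is inverse scattering \cite{HHJ,MZK,MH}, which recovers the effective potential of a mode equation from its spectrum. It treats each sector separately. To prescribe $n_s$ and $r$ together, one must also make both sectors come from the same background.

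In this paper we solve that coupled problem. We prove that an open-ended class of pairs $n_s(N)$, $r(N)$, involving two free functions and containing Eq.~(\ref{attr}), is realized exactly. The range of $N$ is explicit and includes the observable window. We also find a sharp threshold, $\alpha=4/9$, for a realization with a canonical Jordan frame scalar, which is the class of theories used in Ref.~\cite{OO}.

Section II sets up the exact background and mode equations in the two frames. Section III contains the reconstruction. Section IV applies it to the attractors and derives the threshold. The conclusions follow in section V.

We use units $\hbar=c=8\pi G=1$ and a flat FRW metric with conformal time $\tau<0$. We write
\begin{equation}
y=-\tau\, ,\qquad s=\ln y\, ,\qquad x=-\ln k\, ,\qquad \kappa=ky\, ,
\end{equation}
where $k$ is the comoving wavenumber. A prime is the derivative with respect to the argument, which is $s$ for background quantities and $x$ for spectra. When both kinds appear in one formula they are taken at $s=x$, unless stated otherwise.

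\section{Attractor Models and Exact Spectra: Jordan Frame vs Einstein Frame}

The Jordan frame action is
\begin{equation}\label{action}
\mathcal{S}=\int\dd^4x\sqrt{-g}\left(\frac{\Omega(\phi)}{2}R-\frac{K(\phi)}{2}(\partial\phi)^2-V(\phi)\right).
\end{equation}
The theory is ghost-free when $\Omega>0$ and $K/\Omega+\frac32(\dd\ln\Omega/\dd\phi)^2>0$. The metric $\bar g_{\mu\nu}=\Omega g_{\mu\nu}$ then describes Einstein gravity with a canonical field $\chi$ and potential $U=V/\Omega^2$. This allows either sign of $K$. If $K>0$, a field redefinition sets $K=1$, and we call the theory canonical.

Let $a$ and $\bar a=\sqrt{\Omega}\,a$ be the two scale factors, and let $N=\ln(a_e/a)$ with $a_e$ constant. We denote by $\epsilon=-\dd\ln\bar H/\dd\ln\bar a$ the Einstein frame flow parameter, and we put
\begin{equation}
b=1+\beta=-(\ln\bar a)'\, ,\qquad B=\frac{\dd N}{\dd s}=y\,aH\, .
\end{equation}
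The definition of $\epsilon$ reads $(\beta/b)'=\epsilon-\beta/b$. For bounded $\epsilon$, its bounded solution is
\begin{equation}\label{beta}
\frac{\beta}{b}(s)=\int_0^\infty e^{-u}\epsilon(s-u)\,\dd u\, .
\end{equation}
The exact field equations are equivalent to
\begin{equation}\label{fields}
\chi'^2=2\epsilon b^2\, ,\qquad U=\frac{(3-\epsilon)b^2}{y^2\bar a^2}\, ,\qquad
(\ln\Omega)'=2(B-b)\, ,\qquad \frac{K\phi'^2}{\Omega}=2\epsilon b^2-6(b-B)^2\, .
\end{equation}
Conversely, take any smooth positive $a$ and $\bar a$ with $b>0$ and $\epsilon>0$. Then $\chi(s)$ is monotonic, and Eq.~(\ref{fields}) with $\phi=\chi$ defines a smooth ghost-free theory that has this background as an exact solution.

Curvature and tensor modes obey an equation of the form \cite{MFB,KPT}
\begin{equation}\label{mode}
\partial_y(w\,\partial_y\zeta)+k^2w\,\zeta=0\, ,\qquad
\sqrt{2kw}\,\zeta\sim e^{iky}\quad(y\to\infty)\, .
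\end{equation}
We write $\cP[w](k)=\frac{k^3}{2\pi^2}|\zeta(y\to0)|^2$ for the frozen spectrum. Then
\begin{equation}\label{pumps}
P_s=\cP[w_s]\, ,\quad w_s=2\epsilon\bar a^2\equiv\frac{e^{-\ell_s}}{4\pi^2y^2}\, ,\qquad
P_t=\cP[w_t]\, ,\quad w_t=\frac{\bar a^2}{8}\equiv\frac{e^{-\ell_t}}{4\pi^2y^2}\, .
\end{equation}
The two pump fields belong to the same background when
\begin{equation}\label{compat}
\ell_t'=2\beta\, ,\qquad e^{\ell_t-\ell_s}=16\epsilon\, .
\end{equation}
The observables are $1-n_s=(\ln P_s)'$, $-n_t=(\ln P_t)'$ and $r=P_t/P_s$. They become functions of $N$ by evaluation at $k=aH$. This is what ``exact'' means below.

As for other exact spectra \cite{LS}, the limit $y\to0$ uses a background that keeps inflating. An exit at $N=0$ can be attached by changing the potential during the last $e$-foldings. The amplitudes at the exit then differ from the frozen ones only by the usual superhorizon gradient terms, of relative size $k^2y^2$.

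Equation (\ref{pumps}) contains only $\bar a$, so $n_s$ and $r$ at a given $k$ are the same in both frames. The mismatch reported in Ref.~\cite{OO} comes from dropping the term $3\dot\Omega^2/(2\Omega H^2)$ from the scalar kinetic coefficient $Q_s$. For the coupling $\Omega\propto N^\delta$ used there, this term adds $12\delta^2/N^2$ to $r$, which is of the same order as the term kept.

What $\Omega$ does control is the map between $k$ and $N$. The problem therefore splits into two parts. The Einstein frame background must trace the right curve in the $(n_s,r)$ plane, and $\Omega$ must label the points of that curve by the right $N$.

\section{$\Omega(\phi)R$ Gravity and Exact Bottom-up Reconstruction}

Our input is a pair of smooth functions $f(N)$, $g(N)$ on $N\ge N_0$, with $g'<0$ and $g\to0$ at infinity. Define $\Theta$ by $\Theta(\ln g(N))=f(N)$. We assume that every derivative of $\Theta$ is bounded, and that
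\begin{equation}\label{hyp}
\frac{g}{2}<f<\frac1{20}\, ,\qquad |\Theta'|<\frac1{20}\, .
\end{equation}
The rest of this section proves the following statement.

\medskip\noindent
\textbf{Theorem 1.} \emph{There is a smooth ghost-free theory (\ref{action}) with an inflationary solution whose exact spectra satisfy}
\begin{equation}\label{goal}
n_s=1-f(N)\, ,\qquad r=g(N)\qquad\text{for all }N\ge N_0\, .
\end{equation}
\emph{The scalar amplitude at one scale can be chosen freely.}
\medskip

The method is a loop. A trial $\epsilon(s)$ gives a tensor spectrum. The relation $1-n_s=\Theta(\ln r)$ then gives a scalar spectrum. Inverting this spectrum gives $w_s$, and hence a new $\epsilon(s)$. Our estimate for the inversion loses one derivative, but integrating the tilt gains one, so the loop closes and has a fixed point.

\subsection{From the scalar spectrum to the pump field}

Let $p(x)$ be smooth on $\mathbb{R}$, with $0\le p'\le1/20$ and all higher derivatives bounded. Put
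\[
P(k)=e^{p(-\ln k)}\, ,\qquad \dd\mu=\frac{k^2\,\dd k}{2\pi^3P(k)}\quad(k>0)\, ,
\]
and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Let $\cB_y$ be the space of even entire functions of exponential type at most $y$ that are real on the real axis and lie in $L^2(\mu)$. Let $\cB_y^+$ consist of those $F\in\cB_y$ with $kF\in L^2(\mu)$. Define
\begin{equation}\label{extremal}
I(y)=\max_{F\in\cB_y}\frac{F(0)^2}{\|F\|^2}\equiv\frac{4\pi^2}{3}y^3e^{J(s)}\, ,\qquad
\Lambda=J+\ln\left(1+\frac{J'}{3}\right).
\end{equation}
We shall show that
\begin{equation}\label{inverse}
w=\frac{1}{\partial_yI}=\frac{e^{-\Lambda}}{4\pi^2y^2}\qquad\text{satisfies}\qquad\cP[w]=P\, .
\end{equation}
Recovering an operator from a reproducing kernel at the origin is an idea of Krein and de Branges \cite{dB,DM}. The form with truncated Toeplitz operators used below is developed in Refs.~\cite{BR,MP}. Our measure grows at least like $k^2$ and we need explicit bounds, so we give a full derivation.

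We use three elementary facts.
\begin{enumerate}
\item[(i)] The $L^2(\mathbb{R})$ norm of a Paley-Wiener function of given type is controlled by its norm on $|k|>1$. Hence $\|F\|$ controls the $L^2(\mathbb{R})$ norms of $F$ and $kF$. In particular $\cB_y$ is a Hilbert space with a reproducing kernel $\cK_y(k,\lambda)$, and $I=\cK_y(0,0)$.
\item[(ii)] The norm is equivalent to the one with the density of $\mu$ evaluated at $1+|k|$. That weight changes at most polynomially under translations. On $\cB_y$, $\partial_k$ is convolution with a Schwartz function, so it is bounded in norm.
\item[(iii)] Rapidly decreasing functions of type less than $y$ are dense in $\cB_y$ and in $\cB_y^+$. To see this, take $F((1-\delta)k)\psi(\delta k)$ with $\delta\to0$, where $\psi$ is an even Schwartz function of type less than $y$ and $\psi(0)=1$.
\end{enumerate}

\emph{Derivatives of $J$.} Setting $F(k)=G(\kappa)$ gives
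\[
\|F\|^2=\frac{1}{2\pi^3y^3}\int_0^\infty G^2\kappa^2e^{-p(s-\ln\kappa)}\dd\kappa\, ,
\]
with $G$ of type at most one. The weights for two values of $s$ have a bounded ratio, so these norms live on one space. Use the inner product at $s_0$, without the factor $y^{-3}$, and let $\Pi$ be the orthogonal projection onto that space. The inner product at $s$ is represented by the operator
\[
A(s)=\Pi\,\exp\left[p(s_0-\ln\kappa)-p(s-\ln\kappa)\right],
\]
which is invertible and smooth in operator norm. The rescaled kernel at $s$ is $A(s)^{-1}$ applied to the one at $s_0$. Thus $\cK_y(k,\lambda)$ is smooth. By (ii), $\partial_y\cK_y(\cdot,\lambda)$ exists in the norm $\|F/(1+k)\|$ and has type at most $y$.

Let $E$ be the unit extremal function at $s_0$, so that $e^{J(s)-J(s_0)}=(E,A(s)^{-1}E)$. Write $\langle u\rangle=(E,uE)$, which is a probability average. Differentiating at $s_0$ gives
\[
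J'=\langle p'\rangle\, ,\qquad
J''=\langle p''\rangle+2\|\Pi p'E\|^2-\langle p'^2\rangle-\langle p'\rangle^2\, .
\]
Since $\langle p'\rangle^2\le\|\Pi p'E\|^2\le\langle p'^2\rangle$, the last three terms together are bounded by the variance of $p'$. Therefore
\begin{equation}\label{Jbounds}
0\le J'\le\frac1{20}\, ,\qquad |J''|\le\sup|p''|+\frac1{1600}\, ,\qquad
|J^{(i)}|\le\sup|p^{(i)}|+C_i\, ,
\end{equation}
where $C_i$ depends only on bounds for $p',\dots,p^{(i-1)}$.

\emph{Size of $J-p$.} Let
\[
j_1(\kappa)=\int_0^1t\sin\kappa t\,\dd t=\frac{\sin\kappa-\kappa\cos\kappa}{\kappa^2}\, .
\]
By Parseval's identity, $\dd\nu=\frac6\pi j_1^2\,\dd\kappa$ is a probability measure on $(0,\infty)$, and $G(0)=\frac2\pi\int_0^\infty\kappa Gj_1\dd\kappa$. The trial function $G=3j_1/\kappa$ gives the first inequality below, and the Cauchy-Schwarz inequality gives the second:
\begin{equation}\label{twosided}
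-\ln\int e^{-p(s-\ln\kappa)}\dd\nu\ \le\ J(s)\ \le\ \ln\int e^{p(s-\ln\kappa)}\dd\nu\, .
\end{equation}
Using $j_1^2\le\min(\kappa^2/9,\ \kappa^{-2}+\kappa^{-4})$, we find
\[
p-J\le\int_1^\infty(\kappa^{1/20}-1)\dd\nu<0.112\, ,\qquad
J-p\le\int_0^1(\kappa^{-1/20}-1)\dd\nu<0.002\, .
\]
Consequently
\begin{equation}\label{Lbound}
-0.12\le\Lambda-p\le0.02\, .
\end{equation}

Also, $J(s)$ is continuous under locally uniform convergence of $p$ within our class. Indeed, $1/I$ is the minimum of $\|F\|^2$ subject to $F(0)=1$. It is upper semicontinuous by (iii) and dominated convergence. It is lower semicontinuous by (i), Montel's theorem and Fatou's lemma.

\emph{The mode equation.} Put
\[
h=\partial_yI>0\, ,\qquad S(k)=\cK_y(k,0)\, ,\qquad \Phi=\frac{\partial_yS}{h}\, ,
\]
so that $\Phi(0)=1$. If $F$ has type less than $y$, then $(F,\cK_y(\cdot,\lambda))=F(\lambda)$ is locally independent of $y$. By (iii), $\partial_y\cK_y(\cdot,\lambda)$ is therefore orthogonal to $\cB_y^+$. So is
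\[
G=\partial_y\cK_y(\cdot,\lambda)-h\Phi(\lambda)\Phi\, .
\]
This function vanishes at zero, so $G/k^2\in\cB_y^+$ and $\int G^2k^{-2}\dd\mu=0$. We conclude that
\begin{equation}\label{rankone}
\partial_y\cK_y(k,\lambda)=h\,\Phi(k)\Phi(\lambda)\, .
\end{equation}

Next we claim that
\begin{equation}\label{CD}
\cK_y(k,\lambda)=\frac{\lambda^2S(\lambda)\Phi(k)-k^2S(k)\Phi(\lambda)}{\lambda^2-k^2}\, .
\end{equation}
For real $\lambda\ne0$ the right side lies in $\cB_y$. Take $F\in\cB_y$ with $F(\lambda)=0$, and put $W=F/(\lambda^2-k^2)$. The inner product of $F$ with the right side is
\[
\lambda^2S(\lambda)(W,\Phi)-\Phi(\lambda)(k^2W,S)=0\, .
\]
So the two sides are proportional. Both equal $S(\lambda)$ at $k=0$, which proves Eq.~(\ref{CD}) where $S(\lambda)\neq0$, and everywhere by continuity.

Differentiating Eq.~(\ref{CD}) in $y$ and using Eq.~(\ref{rankone}) gives $\lambda^2S(\lambda)\partial_y\Phi(k)=k^2S(k)\partial_y\Phi(\lambda)$. Hence, for some smooth real function $\tilde h(y)$,
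\begin{equation}\label{system}
\partial_yS=h\Phi\, ,\qquad \partial_y\Phi=-\tilde h\,k^2S\, .
\end{equation}

To identify $\tilde h$, take $k=i\eta$ with $\eta>0$. If $S(i\eta)=0$, then $k^2S/(k^2+\eta^2)$ lies in $\cB_y$ and vanishes at zero, so it is orthogonal to $S$. If $\Phi(i\eta)=0$, then $\Phi/(k^2+\eta^2)$ lies in $\cB_y^+$, so it is orthogonal to $\Phi$. Both are impossible, because the integrands are positive almost everywhere. Thus $S$ and $\Phi$ are positive on the imaginary axis. The function $M=\eta^{-1}\partial_y\ln S(i\eta)$ is then positive for all $y$, and it obeys
\[
\partial_yM=\eta\,(h\tilde h-M^2)+M\,\partial_y\ln h\, .
\]
If $h\tilde h<0$ on an interval, $M$ would reach zero there for large $\eta$, so $h\tilde h\ge0$. Comparison on short intervals with the $\tanh$ and $\coth$ solutions of the constant-coefficient equation gives $M\to(h\tilde h)^{1/2}$, locally uniformly, as $\eta\to\infty$.

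The type of $S$ is exactly $y$, because $I$ is strictly increasing. For an even Paley-Wiener function the type equals $\limsup_{\eta\to\infty}\eta^{-1}\ln|S(i\eta)|$. It follows that
\[
\int_{y_1}^{y_2}(h\tilde h)^{1/2}\dd y=y_2-y_1\, ,
\]
so $\tilde h=1/h=w$. By Eq.~(\ref{system}), $S$ solves the differential equation in (\ref{mode}), and $\Phi=w\,\partial_yS$.

\emph{The spectrum.} Fix $k>0$ and consider first $y\to0$. By (i) and Eq.~(\ref{twosided}), the rescaled extremal functions with $G(0)=1$ are bounded in $L^2(\mathbb{R})$ uniformly in $s$. They are therefore equicontinuous, and $S/I\to1$. Equation (\ref{Jbounds}) gives $wI=O(y)$ and $\int_y^1w=O(yw)$. Hence $\partial_y\Phi=O(y)$, so $\Phi$ has a limit, which is $1$ by l'H\^opital's rule. Volterra iteration of Eq.~(\ref{mode}) shows that $\zeta$ is bounded with $\partial_y\zeta=O(y)$. The constant Wronskian $w(\zeta\,\partial_yS-S\,\partial_y\zeta)$ therefore equals $\zeta(0)$.

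As $y\to\infty$, the effective potential $\partial_y^2\sqrt w/\sqrt w=O(y^{-2})$ is integrable. So $\sqrt w\,S=C\sin(ky+\vartheta)+o(1)$, and likewise for the derivative. Evaluating the Wronskian there gives $|\zeta(0)|^2=C^2k/2$. Integrating Eq.~(\ref{rankone}) then gives
\begin{equation}\label{lim1}
\lim_{y\to\infty}\frac{\cK_y(k,k)}{y}=\frac{C^2k^2}{2}=\frac{2\pi^2\,\cP[w](k)}{k^2}\, .
\end{equation}

We now compute the same limit from $\cK_y(k,k)=\max F(k)^2/\|F\|^2$. For a real even $\hat\psi\in C_c^\infty$, put
\[
\psi(u)=\frac1{2\pi}\int\hat\psi(t)e^{iut}\dd t\, ,\qquad
\psi_y(\lambda)=y\,\psi(y(\lambda-k))-y\,\psi(y(\lambda+k))\, .
\]
If $\hat\psi=1$ on $[-1,1]$, then $kF(k)=\int_0^\infty\lambda F\psi_y\,\dd\lambda$ for all $F\in\cB_y$. By the Cauchy-Schwarz inequality, the limit is at most $2\pi^3k^{-2}P(k)\int\psi^2$. If instead $\hat\psi$ is supported in $[-1,1]$, the trial function $F=\psi_y/\lambda$ shows that the limit is at least $2\pi^3k^{-2}P(k)\,\psi(0)^2/\int\psi^2$.

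As $\hat\psi$ approaches the indicator function of $[-1,1]$, both $\psi(0)$ and $\int\psi^2$ tend to $1/\pi$. The limit is therefore $2\pi^2P(k)/k^2$. Comparison with Eq.~(\ref{lim1}) proves Eq.~(\ref{inverse}).

\subsection{From the background to the tensor spectrum}

Suppose that $\ln\epsilon$ has bounded derivatives of every positive order, and that
\begin{equation}\label{class}
0<\epsilon\le0.01\, ,\qquad |(\ln\epsilon)'|\le0.07\, .
\end{equation}
Define $\beta$ by Eq.~(\ref{beta}), and let
\[
q=y^2\,\frac{\partial_y^2\bar a}{\bar a}-2=b^2(2-\epsilon)-2\, .
\]
Equation (\ref{beta}) gives $\epsilon/1.07\le\beta/b\le\min(\epsilon/0.93,\,0.01)$ and $|(\beta/b)'|\le0.07\,\beta/b$. Therefore
\begin{equation}\label{bq}
0.93\epsilon\le\beta\le1.09\epsilon\, ,\qquad |\beta'|\le0.077\epsilon\, ,\qquad
|q|\le3.4\epsilon\, ,\qquad |q'|\le0.383\epsilon\, .
\end{equation}
Write the exact tensor spectrum as $\ln P_t=\ell_t+T$. We shall bound $T$ without expanding it. Below, $q$ and $\beta$ are evaluated at $s=x+\ln\kappa$.

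For $\kappa\ge1$ we use the de Sitter Green function, as in Ref.~\cite{SG}. With $v_0=(1+i/\kappa)e^{i\kappa}$ and $\sqrt{2kw_t}\,\zeta=v_0Y$,
\begin{equation}\label{outer}
\partial_\kappa Y=-\frac1{v_0^2}\int_\kappa^\infty v_0^2\,qY\frac{\dd\lambda}{\lambda^2}\, ,\qquad
Y=1+\int_\kappa^\infty v_0(\lambda)^2\left(\int_\kappa^\lambda v_0^{-2}\right)qY\frac{\dd\lambda}{\lambda^2}\, .
\end{equation}
The inner integral has modulus at most one, since $\partial_\kappa(v_0^*/v_0)=-2i/v_0^2$.

For $\kappa\le1$ we put $X=\kappa^2/(1-i\kappa)$ and $D=\kappa\,\partial_\kappa\ln\zeta-X$. Then
\begin{equation}\label{inner}
\kappa\,\partial_\kappa D=(3-2X+2\beta-D)D+2\beta X\, ,\qquad
D(1)=\left(\beta+\partial_\kappa\ln Y\right)_{\kappa=1}\, ,
\end{equation}
and exactly
\begin{equation}\label{T}
T=2\,\mathrm{Re}\left[\ln Y(1)-\int_0^1D\,\frac{\dd\kappa}{\kappa}\right].
\end{equation}

For the moment, regard $q$ and $\beta$ as independent complex functions with $|q|\le0.04$ and $|\beta|\le0.015$. Measure their variations by $[u]=\sup_t|u(x+t)|e^{-|t|/10}$. The Volterra series for $Y$ is majorized by $e^Q$, where
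\[
Q=\int_1^\infty(\lambda^{-2}+\lambda^{-4})|q|\,\dd\lambda\le0.0534\, .
\]
At $\kappa=1$, both $|Y-1|$ and $2|\partial_\kappa Y|$ are at most $e^Q-1\le0.055$. The first variations of $Y$ and $2\partial_\kappa Y$ are at most $e^Q(\frac1{0.9}+\frac1{2.9})[\delta q]\le1.54[\delta q]$. Hence
\[
|D(1)|<0.05\, ,\qquad |\delta\ln Y(1)|\le1.63[\delta q]\, ,\qquad
|\delta D(1)|\le0.87[\delta q]+[\delta\beta]\, .
\]

For $\kappa\le1$ we have $\mathrm{Re}(3-2X)\ge2$ and $|X|\le\kappa^2$. At a point where $|D|=\kappa/20$, Eq.~(\ref{inner}) gives $\partial_\kappa|D|\ge0.066>1/20$. So the bound $|D|\le\kappa/20$ persists from $\kappa=1$ down to zero. Varying Eq.~(\ref{inner}) now gives
\[
\kappa\,\partial_\kappa|\delta D|\ge1.87|\delta D|-2|\delta\beta|\left(\kappa^2+\frac{\kappa}{20}\right),
\]
and therefore $1.87\int_0^1|\delta D|\,\dd\kappa/\kappa\le|\delta D(1)|+1.17[\delta\beta]$. Altogether,
\begin{equation}\label{dT}
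|\delta T|\le4.2[\delta q]+2.4[\delta\beta]\, .
\end{equation}
The bracket in Eq.~(\ref{T}) is a bounded holomorphic functional on this complex ball. By Cauchy's estimates, all its higher differentials are bounded in the supremum norm on the smaller set allowed by Eqs.~(\ref{class}) and (\ref{bq}).

Note that $[\epsilon]=\epsilon(x)$ by Eq.~(\ref{class}). We integrate Eq.~(\ref{dT}) along the segment from $q=\beta=0$, where $T=0$. We also apply it to a translation in $x$. This gives
\begin{equation}\label{Tbounds}
|T|\le17\epsilon\, ,\qquad |T'|\le1.8\epsilon\, ,\qquad 0<-n_t=2\beta+T'<4\epsilon\, .
\end{equation}

\subsection{Closing the loop}

Let $r_0=g(N_0)$, which is less than $1/10$. Because the inequalities (\ref{hyp}) are strict, we can extend $\Theta(\rho)$ to the real line with bounded derivatives and
\[
\tfrac12\min(e^\rho,r_0)<\Theta<\tfrac1{20}\, ,\qquad |\Theta'|\le\tfrac1{20}\, .
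\]
Fix a smooth step $\omega(x)$ that vanishes for $x\le-2$ and equals one for $x\ge0$, with $0\le\omega'\le1$ and $\int_{-2}^0\omega\le1$.

Let $\mathcal{C}$ be the set of smooth functions $\ln\epsilon$ with
\begin{equation}\label{set}
\epsilon\le\frac{r_0}{10}\, ,\qquad \epsilon(0)\ge\frac{r_0}{20}\, ,\qquad
|(\ln\epsilon)'|\le0.07\, ,\qquad |(\ln\epsilon)^{(i)}|\le L_i\quad(i\ge2)\, ,
\end{equation}
where the constants $L_i$ are chosen below. This is a nonempty compact convex subset of $C^\infty(\mathbb{R})$. Given an element of $\mathcal{C}$, compute $\beta$ and $T$, and solve
\begin{equation}\label{loop}
\sigma'=2\beta-p'\, ,\qquad p'=\omega\,\Theta(\sigma+T)\, ,\qquad
\sigma(0)=\ln r_0+0.17\, ,\qquad p(0)=0\, .
\end{equation}
The solution is global, with $0\le p'\le1/20$ and bounded higher derivatives. Compute $\Lambda$ from $p$ by Eq.~(\ref{extremal}), and set
\begin{equation}\label{new}
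\tilde\epsilon=\frac1{16}\exp(\sigma+p-\Lambda)\, .
\end{equation}
We check that $\ln\tilde\epsilon$ again lies in $\mathcal{C}$.

\emph{Size.} For $x\le0$, Eq.~(\ref{loop}) gives $\sigma\le\sigma(0)+0.05$. For $x\ge0$, wherever $\sigma\ge\sigma(0)$ we have $\sigma+T\ge\ln r_0$, so $\sigma'<2\beta-r_0/2<0$. Thus $\sigma\le\ln r_0+0.22$ everywhere. Equation (\ref{Lbound}) then gives
\[
\tilde\epsilon\le\frac{e^{0.34}r_0}{16}<\frac{r_0}{10}\, ,\qquad
\tilde\epsilon(0)\ge\frac{e^{0.15}r_0}{16}>\frac{r_0}{20}\, .
\]

\emph{First derivative.} Since $|\sigma'|\le0.05$ and $|T'|\le0.018$, we have $|p''|\le0.054$. By Eq.~(\ref{Jbounds}), $\Lambda'=J'+J''/(3+J')$ lies in $[-0.019,0.069]$. Hence $(\ln\tilde\epsilon)'=2\beta-\Lambda'$ has modulus less than $0.07$.

\emph{Higher derivatives.} Fix $i\ge2$, and let $O(1)$ denote a bound independent of $L_i,L_{i+1},\dots$. The identity $\beta'=b^2\epsilon-b\beta$ shows that $\beta^{(i)}=O(1)$. Equation (\ref{loop}) shows that $\sigma^{(i)}$ and $p^{(i)}$ are $O(1)$, since they involve at most $i-1$ derivatives of $T$. Using in turn the definition of $q$ and Eqs.~(\ref{dT}), (\ref{loop}) and (\ref{Jbounds}), we obtain
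\begin{align*}
|q^{(i)}|&\le0.011L_i+O(1)\, ,& |T^{(i)}|&\le L_i/20+O(1)\, ,\\
|p^{(i+1)}|&\le L_i/400+O(1)\, ,& |\Lambda^{(i)}|&\le L_i/1200+O(1)\, .
\end{align*}
Since $(\ln\tilde\epsilon)^{(i)}=2\beta^{(i-1)}-\Lambda^{(i)}$, we can choose $L_2,L_3,\dots$ successively so that all the bounds (\ref{set}) are preserved.

\emph{Continuity.} Along a convergent sequence in $\mathcal{C}$, the functions $\beta$ and $q$ converge locally uniformly. So does $T$, by Eq.~(\ref{dT}), and hence so do $\sigma$, $p$ and $J$. The uniform bound on $J''$ makes $J'$ converge too. The images therefore converge pointwise, and by compactness they converge in $C^\infty(\mathbb{R})$.

The Schauder-Tychonoff theorem states that a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Thus there is a solution with $\tilde\epsilon=\epsilon$. For it, set $\ell_s=\Lambda$ and $\ell_t=\sigma+p$. Equations (\ref{loop}) and (\ref{new}) are then the compatibility conditions (\ref{compat}). So both pump fields belong to the single background $\bar a=\sqrt2\,e^{-\ell_t/2}/(\pi y)$. Its exact spectra are
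\begin{equation}\label{curve}
P_s=e^p\, ,\qquad r=e^{\sigma+T}=16\epsilon\,e^{\Lambda-p+T}\, ,\qquad
1-n_s=\Theta(\ln r)\quad(x\ge0)\, .
\end{equation}
A constant rescaling of $\bar a$ adjusts the amplitude without changing $n_s$ or $r$.

\subsection{The coupling function}

Equations (\ref{Lbound}), (\ref{Tbounds}) and (\ref{curve}) give $r\ge16e^{-0.29}\epsilon>11\epsilon$. Together with $\epsilon\le r_0/10$, this shows that
\[
(\ln r)'=-n_t-\Theta(\ln r)<-\tfrac1{10}\min(r,r_0)\qquad(x\ge0)\, .
\]
So $r$ decreases strictly from $r(0)\ge r_0$ to zero. Let $x_0$ be the point where $r=r_0$. The equation $g(N)=r(x)$ defines a smooth increasing map $N(x)$ from $[x_0,\infty)$ onto $[N_0,\infty)$. Define the Jordan frame scale factor and the coupling by
\begin{equation}\label{jordan}
y(x)=e^{x_0}+\int_{x_0}^xe^{u}\,\dd N(u)\, ,\qquad a(y(x))=a_e\,e^{-N(x)}\, ,\qquad
\Omega=\frac{\bar a^2}{a^2}\, .
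\end{equation}
Then $aH=\dd N/\dd y=e^{-x}=k$. The mode $k$ thus crosses the Hubble radius at $N(x)$, and Eq.~(\ref{curve}) becomes Eq.~(\ref{goal}). Since $aH$ increases with time, the Jordan frame expansion accelerates.

For $y<e^{x_0}$ we continue $(\ln\Omega)'$ smoothly over a short interval and multiply it by a cutoff with values in $[0,1]$. The constant $a_e$ can be chosen so that $\Omega=1$ afterwards. This continuation does not affect the spectra. By Eq.~(\ref{fields}), it preserves $K>0$ if $K>0$ at $N_0$. Equation (\ref{fields}) now supplies the theory, and Theorem 1 is proved.

\section{The Canonical, Einstein and $F(R)$ Descriptions of the Exact Attractor}

We apply the reconstruction to the family
\begin{equation}\label{family}
n_s=1-\frac mN\, ,\qquad r=\frac{c}{N^n}\, ,\qquad m,c>0\, ,\quad n>1\, .
\end{equation}
Here $\Theta'=\Theta/n$, so Eq.~(\ref{hyp}) holds when $N_0>20m$ and $N_0^{n-1}>c/(2m)$. In particular, \emph{the attractor formulas (\ref{attr}) are realized exactly for every $\alpha>0$, with any $N_0>\max(40,3\alpha)$.} In the Einstein frame, the same solution is a minimally coupled canonical field whose exact spectra trace the curve $r=3\alpha(1-n_s)^2$.

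It remains to determine the sign of $K$. We call a realization \emph{asymptotically slow-roll} if $aH\to0$ as $N\to\infty$ and the standard lowest-order relations hold in that limit:
\begin{equation}\label{asr}
(\ln\epsilon)'\to0\, ,\qquad \frac{\beta}{\epsilon}\to1\, ,\qquad
\frac{r}{16\epsilon}\to1\, ,\qquad \frac{n_t}{2\epsilon}\to-1\, .
\end{equation}

The solutions of section III for the family (\ref{family}) have this property. Since $p'\to0$, Eq.~(\ref{twosided}) and dominated convergence give $J-p\to0$. If a function tends to zero and all its derivatives are bounded, then those derivatives tend to zero. Applying this to $p'$ and $J-p$ gives $\Lambda-p\to0$ and $(\ln\epsilon)'=2\beta-\Lambda'\to0$. It follows that $\beta/\epsilon\to1$ and that $\beta'$ and $q'$ are $o(\epsilon)$. By Eq.~(\ref{class}), $[\beta']$ and $[q']$ are also $o(\epsilon)$, so $T'=o(\epsilon)$ by Eq.~(\ref{dT}). Equations (\ref{Tbounds}) and (\ref{curve}) now give Eq.~(\ref{asr}).

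Now consider any asymptotically slow-roll realization of Eq.~(\ref{family}) that is exact at large $N$. The identities $(\ln r)'=-n_t-(1-n_s)$, $\dd y=e^x\dd N$ and $B=ye^{-x}$ give
\begin{equation}\label{NB}
\frac{\dd N}{\dd x}=\frac{m+n_tN}{n}\, ,\qquad \frac{\dd B}{\dd x}=\frac{\dd N}{\dd x}-B\, ,
\end{equation}
where $B$ is evaluated at the crossing time $s=x+\ln B$. Inserting $n_t=-\frac r8(1+o(1))$, we find $N\sim mx/n$ and
\begin{equation}\label{Basym}
B=\frac mn-\frac{c}{8n}N^{1-n}\,(1+o(1))\, .
\end{equation}
The shift $s-x$ is bounded. At crossing we therefore have $\beta\sim\epsilon\sim c/(16N^n)$.

If $m\ne n$, then $b-B$ tends to a nonzero constant, and Eq.~(\ref{fields}) gives $K<0$ at large $N$. If $m=n$, it gives
\begin{equation}\label{sign}
\frac{\dd\ln\Omega}{\dd N}=-\frac{c}{4n}N^{1-n}(1+o(1))\, ,\qquad
\frac{K\phi'^2}{\Omega}=2\epsilon b^2\left[1-\frac{3c}{4n^2}N^{2-n}(1+o(1))\right].
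\end{equation}
When the bracket is positive at large $N$, we move the cutoff on $(\ln\Omega)'$ into that region. The resulting theory has $K>0$ everywhere. We have proved the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{Consider asymptotically slow-roll realizations of Eq.~(\ref{family}) that are exact for all sufficiently large $N$. None of them is minimally coupled. A canonical one exists if $m=n>2$, or if $m=n=2$ and $c<16/3$. No canonical one exists if $m\ne n$, if $m=n<2$, or if $m=n=2$ and $c>16/3$. For the attractors (\ref{attr}), the threshold is $\alpha=4/9$.}
\medskip

Some authors define crossing by $k=\bar a\bar H$ \cite{KPT}. In that convention one assigns the value $N(x)$ to the time $s$ with $x=s-\ln b$, which gives $B=b(1-\epsilon)\,\dd N/\dd x$. Equation (\ref{Basym}) is unchanged, and so is the threshold.

For $\alpha\le1/15$, the canonical realization works with any $N_0>40$. In that range $|T|<0.001$ for $x\ge x_0$, so Eqs.~(\ref{Lbound}) and (\ref{curve}) give
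\[
0.734\,\frac{\alpha}{N^2}\le\epsilon(x)\le0.85\,\frac{\alpha}{N^2}\, .
\]
By Eqs.~(\ref{Tbounds}) and (\ref{NB}), $0<1-\dd N/\dd x<1.7\alpha/N$. Our choice (\ref{jordan}) has $B=1$ at $x_0$. The second equation in (\ref{NB}) then preserves $0\le1-B\le1.75\alpha/N$, because $0.05>1.75/N$. At crossing $|s-x|<0.003$, so $\epsilon\ge0.73\alpha/N^2$ and $0<b-B\le1.78\alpha/N$. Hence $3(b-B)^2<0.64\alpha/N^2<\epsilon b^2$, which is the condition $K>0$.

For $\alpha<4/9$, exactness also fixes the asymptotic form of the canonical theory. With $K=1$, Eq.~(\ref{sign}) gives
\[
\Omega=N^{-3\alpha/2+o(1)}\, ,\qquad
\left(\frac{\dd\sqrt\Omega}{\dd\phi}\right)^2\to
\frac{(3\alpha/4)^2}{\frac{3\alpha}{2}\left(1-\frac{9\alpha}{4}\right)}=\frac{3\alpha}{8-18\alpha}\equiv\xi\, .
\]
So $\phi$ has a finite limit in the far past. We put this limit at $\phi=0$ and take $\phi>0$, so that $\Omega\sim\xi\phi^2$. Next, Eq.~(\ref{fields}) gives $U=\frac{\pi^2}{2}(3-\epsilon)b^2e^{\ell_t}$, with $\ell_t'\sim3\alpha/(2N^2)$. Therefore
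\begin{equation}
U=U_\infty\left[1-\frac{3\alpha}{2N}(1+o(1))\right],\qquad
V=U_\infty\,\Omega^2\left[1-\phi^{\frac{4}{3\alpha}+o(1)}\right].
\end{equation}
The power law $\Omega\propto N^\delta$ assumed in Ref.~\cite{OO} thus emerges asymptotically, but with $\delta=-3\alpha/2$ in place of $\delta=-4$. Table~\ref{tab} collects these results.

\begin{table}[h]
\caption{\label{tab}Exact realizations of $n_s=1-2/N$ and $r=12\alpha/N^2$ on $N\ge N_0$. The last three rows refer to asymptotically slow-roll backgrounds.}
\begin{tabular}{ll}
\hline\hline
Ghost-free theory & every $\alpha>0$, any $N_0>\max(40,3\alpha)$\\
Canonical theory, explicit range\qquad\qquad & $\alpha\le1/15$, any $N_0>40$\\
Canonical theory, large $N_0$ & exists for $\alpha<4/9$, does not exist for $\alpha>4/9$\\
Coupling as $N\to\infty$ & $\Omega=N^{-3\alpha/2+o(1)}$\\
Coupling for $K=1$ & $\Omega\sim\xi\phi^2$, $\xi=3\alpha/(8-18\alpha)$\\
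\hline\hline
\end{tabular}
\end{table}

Finally, metric $F(R)$ gravity is the case $K=0$, $\Omega=\dd F/\dd R$ of Eq.~(\ref{action}). By Eq.~(\ref{sign}), it could give an exact, asymptotically slow-roll realization of Eq.~(\ref{attr}) only at $\alpha=4/9$. Theorem 2 leaves this value open. It can be decided if one also assumes the standard next-order relations \cite{SL},
\[
n_t=-\frac r8\left[1+\frac{2+o(1)}{N}\right],\qquad
r=16\epsilon\left[1-\frac{2C_*+o(1)}{N}\right],\qquad C_*=2-\gamma_E-\ln2\approx0.73\, .
\]
Equation (\ref{NB}) then gives $b-B=\frac1{3N}\left[1+\frac{4+o(1)}{N}\right]$, and so
\[
\frac{K\phi'^2}{\Omega}=-\frac{4(4-C_*)+o(1)}{3N^3}<0\, .
\]
Under this additional assumption, the borderline value admits neither a canonical nor an $F(R)$ realization.

\section{Conclusions}

We have shown that a non-minimally coupled scalar can reproduce two prescribed functions, $n_s(N)$ and $r(N)$, with no slow-roll error. The Einstein frame potential fixes the curve in the $(n_s,r)$ plane, and the coupling fixes its parametrization by $N$. The spectra are identical in the two frames. For the attractor formulas, the realization exists for every $\alpha$. It can be canonical below $\alpha=4/9$ and, among asymptotically slow-roll backgrounds, not above that value.

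The results have definite limits. Exactness refers to the frozen spectra of linear perturbation theory. The fixed point argument proves that the potential exists, but gives neither a closed form nor uniqueness. For $1/15<\alpha<4/9$, we have not estimated the value of $N$ beyond which the scalar is canonical. The threshold concerns Eq.~(\ref{attr}) as an identity, so it places no bound on models that obey it only at leading order, such as the Starobinsky model. It would be interesting to extend the method to a varying sound speed, where scalar and tensor modes no longer share one conformal time.

\begin{thebibliography}{99}
\bibitem{KLR} R.~Kallosh, A.~Linde and D.~Roest, JHEP \textbf{11}, 198 (2013), arXiv:1311.0472.
\bibitem{unity} M.~Galante, R.~Kallosh, A.~Linde and D.~Roest, Phys. Rev. Lett. \textbf{114}, 141302 (2015), arXiv:1412.3797.
\bibitem{KL} R.~Kallosh and A.~Linde, \emph{New exponential and polynomial $\xi$-attractors}, arXiv:2605.04415.
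\bibitem{OO} S.~D.~Odintsov and V.~K.~Oikonomou, \emph{Attractor cosmology from non-minimally coupled gravity}, Phys. Rev. D \textbf{97}, 064005 (2018).
\bibitem{Chiba} T.~Chiba, \emph{Reconstructing the inflaton potential from the spectral index}, arXiv:1504.07692.
\bibitem{GG} Q.~Gao and Y.~Gong, \emph{Reconstruction of extended inflationary potentials for attractors}, arXiv:1703.02220.
\bibitem{Oik} V.~K.~Oikonomou, \emph{General scalar field inflation ACT attractors: utilizing the $n_s(r)$ relation}, arXiv:2601.20053.
\bibitem{HR} R.~Herrera and C.~R\'ios, \emph{Reconstructing inflation in Einstein-Gauss-Bonnet gravity in light of ACT data}, arXiv:2601.18958.
\bibitem{SL} E.~D.~Stewart and D.~H.~Lyth, Phys. Lett. B \textbf{302}, 171 (1993).
\bibitem{SG} E.~D.~Stewart and J.-O.~Gong, Phys. Lett. B \textbf{510}, 1 (2001).
\bibitem{KPT} A.~Karam, T.~Pappas and K.~Tamvakis, \emph{Frame-dependence of higher-order inflationary observables in scalar-tensor theories}, arXiv:1707.00984.
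\bibitem{Giare} W.~Giar\`e, \emph{Slow-roll inflation at arbitrary order}, arXiv:2610.28608.
\bibitem{LS} D.~H.~Lyth and E.~D.~Stewart, Phys. Lett. B \textbf{274}, 168 (1992).
\bibitem{Easther} R.~Easther, \emph{An inflationary model with an exact perturbation spectrum}, arXiv:astro-ph/9511143.
\bibitem{MS} J.~Martin and D.~J.~Schwarz, \emph{New exact solutions for inflationary cosmological perturbations}, arXiv:astro-ph/0005542.
\bibitem{Star} A.~A.~Starobinsky, \emph{Inflaton field potential producing the exactly flat spectrum of adiabatic perturbations}, arXiv:astro-ph/0507193.
\bibitem{HHJ} S.~Habib, K.~Heitmann and G.~Jungman, \emph{Inverse-scattering theory and the density perturbations from inflation}, arXiv:astro-ph/0409599.
\bibitem{MZK} J.~Mastache, F.~Zago and A.~Kosowsky, \emph{Inflationary dynamics reconstruction via inverse-scattering theory}, arXiv:1611.03957.
\bibitem{MH} J.~Mastache and A.~Hurtado, \emph{Inverse-scattering reconstruction of inflation from scalar and tensor primordial spectra}, arXiv:2606.06900.
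\bibitem{MFB} V.~F.~Mukhanov, H.~A.~Feldman and R.~H.~Brandenberger, Phys. Rep. \textbf{215}, 203 (1992).
\bibitem{dB} L.~de~Branges, \emph{Hilbert Spaces of Entire Functions} (Prentice-Hall, 1968).
\bibitem{DM} H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem} (Academic Press, 1976).
\bibitem{BR} R.~V.~Bessonov and R.~V.~Romanov, \emph{An inverse problem for weighted Paley-Wiener spaces}, arXiv:1509.08117.
\bibitem{MP} N.~Makarov and A.~Poltoratski, \emph{Etudes for the inverse spectral problem}, arXiv:2204.08395.
\end{thebibliography}

\end{document}
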